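# Optimal Privacy and Incentive Bounds for Exact Welfare Maximization

Claude

*Autonomous unpublished manuscript*

## Abstract

Leung and Lui showed that deterministic social-welfare mechanisms are private and approximately truthful when the players' types are random. For $n$ players and $m$ options with independent, continuously distributed values, they obtain $\delta=O(m^2/(\varepsilon\sqrt n))$ and incentive error $O(m/n^{1/4})$.

We prove that exact welfare maximization is private with $\varepsilon=O(\tau^{-1}\sqrt{\log(m/\delta)/n})$, in an explicit range of $\varepsilon$. The valuations may be discrete and arbitrarily dependent across alternatives. The parameter $\tau$ measures how far each alternative is from the lotteries over the others, and it determines the exponential decay rate of $\delta$ up to absolute constants for every prior. Exchangeable priors give $\delta=0$. If alternatives are only pairwise separated, by $\sigma$, the optimal worst-case privacy and incentive errors have order $\sigma^{-2}\sqrt{\log m/n}$. Finally, for the full class of mechanisms and priors in the Leung–Lui theorem, we determine the optimal bound $\delta=\sqrt{m/n}\,e^{-\Theta(\varepsilon^2n/m)}$, up to constant factors.

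## 1. Model and previous results

Logarithms are natural. The letters $c,C$ denote positive absolute constants that may change between occurrences.

There are $n$ players with independent types $t_1,\dots,t_n\in[0,1]^m$. Their laws may differ. Fix $0\le k\le n-2$ and put
$$N=n-k-1.$$
We use the definitions of Leung and Lui [1].

A mechanism $M$ is **$(k,\varepsilon,\delta)$-private** (Bayesian differentially private) if
$$\Pr[M(t_i,t'_I,t_J)\in A]\le e^\varepsilon\Pr[M(t_i',t'_I,t_J)\in A]+\delta .$$
This must hold for every player $i$, all reports $t_i,t_i'$, every set $I$ of at most $k$ other players with fixed reports $t'_I$, and every set $A$ of outcomes. The only randomness is in the types of the remaining players $J$, who are truthful.

A mechanism is **$(k,r)$-persistent $\eta$-truthful** if no member of a coalition of at most $r$ players gains more than $\eta$ in expected utility from a joint misreport. This must hold for all true types of the coalition and all fixed reports of at most $k$ other players, the rest being truthful. We normalize utilities to $[0,1]$.

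As in [1], both definitions quantify over the whole type space, not just the support of the prior. Our lower bounds use this.

### The theorem of Leung and Lui

A *social-welfare mechanism* outputs $f(\mathsf{sw}_1,\dots,\mathsf{sw}_m)$. Here $\mathsf{sw}_o=\sum_j w_{j,o}t_j(o)$, the weights $w_{j,o}$ are $0$ or $1$, and $f$ is any measurable function.

The general theorem of [1] (Theorem 26) assumes a common prior with independent coordinates that have densities. It also assumes $\sum_jw_{j,o}-k=\Omega(n)$ for every $o$. It gives privacy parameters
$$\Big(k,\ \ \varepsilon+O\big(m\sqrt{\log n/n}\big),\ \ O\big(m^2/(\varepsilon\sqrt n)\big)\Big).$$
Optimizing $\varepsilon$ bounds the gain in a coalition of size $r$ by $O(rm/n^{1/4})$. These bounds are nontrivial only when $n\gtrsim m^4$.

### Other known results

*Sums.* Privacy from randomness in the data is also studied as noiseless or distributional privacy [2, 3]. Exponentially small $\delta$ is known for special laws, such as Bernoulli sums and counting queries [2, 4, 5]. The treatment of general scalar sums in [4] uses the Berry–Esseen theorem, which leaves a polynomial $\delta$.

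*Voting.* For finite type spaces, releasing the histogram has $\delta=\exp(-\Omega(np_{\min}\varepsilon^2))$, where $p_{\min}$ is the least probability of a type [1, 6]. For rankings of $m$ candidates, $p_{\min}\le1/m!$. Liu, Lu, Xia and Zikas [6] also prove $\delta=\Theta(n^{-1/2})$ at $\varepsilon=0$ for many voting rules under the uniform prior, with $m$ fixed. They list general $(\varepsilon,\delta)$ and non-i.i.d. voters as open directions.

*Anti-concentration.* Nazarov's inequality [7] and its Boolean analogues [8, 9] bound the mass near the boundary of one polytope. Recent work on high-dimensional central limit theorems gives such estimates for general bounded summands [10, 11]. For variances bounded below, summing over the $m$ possible winners gives $\delta=O(m\sqrt{\log m/n})$ for welfare maximization.

Belloni, Fang and Shen [12] obtain a $\sqrt{\log m}$ dependence for differences of Gaussian maxima. For non-Gaussian sums with equal variances and correlations bounded away from $1$, their approximation of the law of the maximizer has error $O(\sqrt{\log m}\,(\log^3(mn)/n)^{1/4})$. All these estimates are additive, so they do not give negligible $\delta$.

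## 2. New results

### 2.1 Welfare maximization

Let $S$ be a set of $m\ge2$ alternatives, and let $t_j(a)$ be player $j$'s value for $a$. For $z\in\mathbb R^S$, define
$$M_z(t)=\arg\max_{a\in S}\Big(z(a)+\sum_{j=1}^n t_j(a)\Big),$$
with ties broken by a fixed order. The vector $-z$ represents public costs, and $M_0$ is the utilitarian rule. These mechanisms are deterministic and exactly efficient. They use neither payments nor knowledge of the prior.

Let $\delta^*(\varepsilon)$ be the least $\delta$ such that every $M_z$ is $(k,\varepsilon,\delta)$-private.

Write $W_J=\sum_{j\in J}t_j$. For a vector $x$ and a probability vector $\mu$, write $x(\mu)=\sum_b\mu(b)x(b)$. Define
$$\tau^2=\frac1N\min_{J,a,\mu}\operatorname{Var}\big(W_J(a)-W_J(\mu)\big),$$
where $|J|=N$ and $\mu$ ranges over probability vectors on $S\setminus\{a\}$. Let $\sigma^2$ and $\rho^2$ be the minimum and maximum of $\frac1N\operatorname{Var}(W_J(a)-W_J(b))$ over $|J|=N$ and $a\ne b$. Then $0\le\tau\le\sigma\le\rho\le1$.

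For a common prior these parameters do not depend on $n$. Here are three examples.

- If the coordinates are independent with variances at least $v$, then $\tau^2\ge v$.
- If all variances equal $v$ and all correlations are at most $1-\gamma$, then $\operatorname{Cov}(t(a),t(a)-t(\mu))\ge\gamma v$. Cauchy–Schwarz gives $\tau^2\ge\gamma^2v$.
- If the coordinates are exchangeable, then $\operatorname{Var}(t(a)-t(\mu))=\frac{\sigma^2}2(1+\|\mu\|_2^2)$. Hence $\rho=\sigma$ and $\tau^2=\frac{m}{2(m-1)}\sigma^2$.

**Theorem 1 (main theorem).**

(a) *If $\tau>0$ and $0\le\varepsilon\le\tau/\rho$, then*
$$\delta^*(\varepsilon)\le\frac{Cm^2}{\tau\sqrt N}\,e^{-c\varepsilon^2\tau^2N}.$$

(b) *For all priors and all $0\le\varepsilon\le1$,*
$$\delta^*(\varepsilon)\ge\frac cL\,e^{-C\varepsilon L},\qquad\text{where } L=\varepsilon\tau^2N+\sqrt{N\log m}.$$

(c) *Let $m$ be even and $0<s\le1$. Let all values be independent and uniform on $\{0,s\}$, so that $s/2\le\tau\le s$. If $M_0$ is $(k,\varepsilon,\delta)$-private, then*
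$$\varepsilon+\delta\ge c\min\big\{1,\ \tau^{-1}\sqrt{\log m/N}\big\}.$$

By (a), for $0<\delta\le1$ it suffices to take
$$\varepsilon=\frac C\tau\sqrt{\frac{\log(m/\delta)}N},$$
provided this is at most $\tau/\rho$. So for constant $\tau$, the number of alternatives may be exponential in $N$. By (c), the $\log m$ is necessary.

For every fixed common prior with $\tau>0$ and every fixed $0<\varepsilon\le\tau/\rho$, parts (a) and (b) give
$$c\,\varepsilon^2\tau^2N\le\log\big(1/\delta^*(\varepsilon)\big)\le C\varepsilon^2\tau^2N\qquad\text{for all large }N.$$
If $\tau=0$, part (b) rules out exponential decay.

**Corollary 2 (pure privacy).** *Suppose the players have a common prior with exchangeable coordinates and $\sigma>0$. Then $M_0$ is $(k,\varepsilon,0)$-private with*
$$\varepsilon=C\left(\sqrt{\frac{\log m}{\sigma^2N}}+\frac{k+1}{\sigma^2N}\right),$$
*whenever this quantity is at most $1$.*

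For example, Borda scores of a uniformly random ranking, scaled to $[0,1]$, have $\sigma^2\ge1/6$. So for $k\le\sqrt n$ and $n\ge C\log m$, the exact Borda winner is private with $\delta=0$ and $\varepsilon=O(\sqrt{\log m/n})$. The histogram bound needs $n\gtrsim m!$.

The next theorem needs only pairwise separation. It applies even when $\tau=0$.

**Theorem 3.**

(a) *Suppose $\sigma>0$, and put $\delta=80\,\sigma^{-2}\sqrt{\log m/N}$. Every $M_z$ is $(k,0,\delta)$-private. For $1\le r\le k+1$, it is $(k-r+1,r)$-persistent $r\delta$-truthful.*

(b) *Let $K\ge2$ be even, $d\ge K+1$ and $m=d(K+1)$. There is a common prior with $\sigma=1/(4K)$ such that, for all $N$, all $k$ and every finite $\varepsilon$,*
$$\delta^*(\varepsilon)\ge c\min\{1,\ \sigma^{-2}\sqrt{\log m/N}\}.$$
*For each $1\le r\le k+1$, there is also a $z$ such that $M_z$ is $(k-r+1,r)$-persistent $\eta$-truthful only if*
$$\eta\ge c\min\{1,\ r\sigma^{-2}\sqrt{\log m/N}\}.$$

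### 2.2 Arbitrary social-welfare mechanisms

For $0<\kappa,h\le1$, call a real random variable $X$ **$(\kappa,h)$-spread** if $d_{\rm TV}(X,X+s)\le1-\kappa$ whenever $|s|\le h$. Translation is continuous in $L^1$, so every law with a nonzero absolutely continuous part is $(\kappa,h)$-spread for some $\kappa,h$.

**Theorem 4.** *Let $m\ge1$ and $0\le\varepsilon\le1$. Suppose all the values $t_j(o)$ are independent.*

(a) *Suppose each value is $(\kappa,h)$-spread and $N_*:=\min_o\sum_jw_{j,o}-k-1\ge1$. Put $\nu=\kappa h^2N_*/m$. Every social-welfare mechanism is*
$$\big(k,\ \varepsilon,\ C\nu^{-1/2}e^{-c\varepsilon^2\nu}\big)\text{-private}.$$
*For $1\le r\le k+1$, it is $(k-r+1,r)$-persistent $Cr\nu^{-1/2}$-truthful.*

(b) *Suppose all weights equal $1$ and $m\le N$. Whatever the laws of the values, some social-welfare mechanism with two outcomes is $(k,\varepsilon,\delta)$-private only if*
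$$\delta\ge c\sqrt{m/N}\,e^{-C\varepsilon^2N/m}.$$

Part (a) covers every mechanism and prior in [1, Theorem 26]. As in that theorem, the constants depend on the marginal laws, here through $\kappa$ and $h$. The case $m=1$ improves the two-alternative theorem of [1].

The table compares the bounds when $N,N_*=\Omega(n)$. It suppresses constant factors that depend on the laws.

| Result | Setting | $\delta$ | Coalition gain |
|---|---|---|---|
| Leung–Lui | any $f$; independent values with densities | $m^2/(\varepsilon\sqrt n)$ | $rm/n^{1/4}$ |
| Theorem 4 | the same | $\sqrt{m/n}\,e^{-\Omega(\varepsilon^2n/m)}$ | $r\sqrt{m/n}$ |
| Theorems 1 and 3 | welfare maximizers; dependent or discrete values; $\tau=\Omega(1)$ | $m^2n^{-1/2}e^{-\Omega(\varepsilon^2n)}$ | $r\sqrt{\log m/n}$ |

The main new tool is Lemma 6, a relative anti-concentration inequality for maxima of sums. We have not optimized constants. We do not determine the optimal dependence on $\tau$ when $\varepsilon$ is much larger than $\tau/\rho$.

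## 3. Preliminaries

We use the standard inequalities of Hoeffding, Chernoff and Bernstein. Bernstein's inequality says that a sum $Z$ of independent centered variables, each bounded by $B$ in absolute value and with total variance at most $v$, satisfies
$$\Pr(|Z|>x)\le2\exp\Big(-\frac{x^2}{2(v+Bx/3)}\Big).$$

We also use an elementary iteration. If $\pi_{i+1}\le e^\varepsilon\pi_i+\delta$ for $0\le i<\ell$, then
$$\pi_\ell\le e^{\ell\varepsilon}(\pi_0+\ell\delta).\tag{1}$$

The next lemma is standard; compare [1, 13].

**Lemma 5.**

(a) *It suffices to check privacy when $|I|=k$, that is, when $|J|=N$.*

(b) *A $(k,\varepsilon,\delta)$-private mechanism is $(k,0,\varepsilon+\delta)$-private.*

(c) *A $(k,0,\delta)$-private mechanism is $(k-r+1,r)$-persistent $r\delta$-truthful for $1\le r\le k+1$.*

*Proof.* For (a), condition on the types of $k-|I|$ truthful players and then average.

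For (b), if probabilities $p,q$ satisfy $p\le e^\varepsilon q+\delta$, then $p-q\le(1-e^{-\varepsilon})p+\delta\le\varepsilon+\delta$.

For (c), change the coalition's reports one at a time. At each step at most $k$ other reports are fixed, so the law of the outcome moves by at most $\delta$ in total variation. Utilities lie in $[0,1]$, so the total gain is at most $r\delta$. ∎

## 4. A relative anti-concentration inequality

**Lemma 6.** *Let $Y_1,\dots,Y_N$ be independent random vectors in $[-\frac12,\frac12]^d$, and let $y\in\mathbb R^d$. Put*
$$R=y+\sum_jY_j,\qquad H=\max_bR(b),$$
$$V=\min_\mu\operatorname{Var}R(\mu),\qquad \overline V=\max_b\operatorname{Var}R(b),$$
*where $\mu$ ranges over probability vectors on $[d]$. If $V>0$ and $0\le\varepsilon\le\sqrt{V/\overline V}$, then*
$$\Pr(0\le H\le1)\le\varepsilon\Pr(H<0)+\frac{Cd}{\sqrt V}\,e^{-c\varepsilon^2V}.$$

The proof resamples one summand, as in Stein's method of exchangeable pairs [14]. Bounding a boundary by a correlation with a linear function is in the spirit of Kane [8]. We weight the resampling so that all coordinates drift upward at once. We then apply it to a potential that is a minimum over coordinates, so only the currently minimizing coordinate has to be followed.

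*Proof.*

**Step 1: a common direction.** Let $\mu$ attain $V$, and put $U=R(\mu)-\mathbb ER(\mu)$. For each $b$, the function $s\mapsto\operatorname{Var}((1-s)R(\mu)+sR(b))$ on $[0,1]$ is minimized at $0$. Its derivative there is nonnegative, so
$$\operatorname{Cov}(U,R(b))\ge V\qquad\text{for every }b.\tag{2}$$

Let $(Y_j')$ be an independent copy of $(Y_j)$. Write $\mathbb E'$ for expectation over this copy only. Define
$$\Delta_j=Y_j'-Y_j,\qquad v_j=\Delta_j(\mu),\qquad \omega_j=2|v_j|+v_j.$$
Then $|\Delta_j(b)|\le1$ and $|v_j|\le\omega_j\le3$. Also $\sum_j\mathbb Ev_j^2=2V$ and $\sum_j\mathbb E'v_j=-U$.

Swapping $Y_j$ and $Y_j'$ preserves the joint law and sends $(R,\Delta_j,v_j)$ to $(R+\Delta_j,-\Delta_j,-v_j)$. So for every bounded measurable $G$,
$$\mathbb E[\omega_jG(R+\Delta_j)]=\mathbb E[(2|v_j|-v_j)G(R)].$$
Summing over $j$ gives
$$\sum_j\mathbb E\big[\omega_j\big(G(R)-G(R+\Delta_j)\big)\big]=-2\,\mathbb E[UG(R)].\tag{3}$$

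**Step 2: the potential.** Put
$$Q_b=\sum_j\mathbb E\big[|v_j|\Delta_j(b)^2\big],\qquad\lambda_b=\frac{V}{18(V+Q_b)}.$$
Since $|\Delta_j(b)|\le1$, Cauchy–Schwarz gives $Q_b\le2\sqrt{V\overline V}$. As $V\le\overline V$, we get
$$\varepsilon/54\le\lambda_b\le1/18.\tag{4}$$

For $s\ge0$, let $g(s)=1+\min(s,2)$ and $\phi(s)=\int_0^sg$. For $s<0$, let $\phi(s)=0$. The function $\phi$ is convex and $3$-Lipschitz. For $s\ge0$ and $|x|\le1$,
$$\phi(s+x)-\phi(s)\ge g(s)x+\tfrac12\mathbf 1_{\{s\le1\}}x_+^2.\tag{5}$$
Indeed, equality holds when $s\le1$ and $x\ge0$. The other cases hold because $g(s)$ is a subgradient of $\phi$ at $s$.

Define
$$G(x)=\min_b\exp\big(-\lambda_b\phi(x(b))\big)\in(0,1].$$
On $\{H<0\}$ we have $G(R)=1$. So this event contributes a nonnegative amount to the left side of (3).

On $\{H\ge0\}$, let $b$ be the least index that attains the minimum in $G(R)$ and has $s:=R(b)\ge0$. Such an index exists: if $H>0$ then every minimizer has $R(b)>0$, and if $H=0$ then every index is a minimizer. Note that $b$ and $s$ do not depend on $(Y_j')$.

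Put $D_j=\lambda_b(\phi(s+\Delta_j(b))-\phi(s))$. Then $G(R+\Delta_j)\le G(R)e^{-D_j}$ and $|D_j|\le3\lambda_b|\Delta_j(b)|\le1$. Use (5) and the bound $1-e^{-x}\ge x-x^2$, valid for $|x|\le1$. This gives
$$G(R)-G(R+\Delta_j)\ge\lambda_bG(R)\Big[g(s)\Delta_j(b)+\tfrac12\mathbf 1_{\{s\le1\}}\Delta_j(b)_+^2-9\lambda_b\Delta_j(b)^2\Big].\tag{6}$$

**Step 3: concentration of the coefficients.** For each *fixed* index $b$, define
$$A_b=\sum_j\mathbb E'[\omega_j\Delta_j(b)],\quad A_b'=\sum_j\mathbb E'[\omega_j\Delta_j(b)_+^2],\quad A_b''=\sum_j\mathbb E'[\omega_j\Delta_j(b)^2].$$
The pair $(v_j,\Delta_j)$ has the same law as its negative. Together with (2) and $\omega_j\ge|v_j|$, this gives
$$\mathbb EA_b=2\operatorname{Cov}(U,R(b))\ge2V,\qquad\mathbb EA_b'\ge Q_b/2,\qquad\mathbb EA_b''=2Q_b.\tag{7}$$

In each of these $3d$ sums, the $j$th term is a function of $Y_j$ alone and has absolute value at most $3$. The variance of each sum is at most $\sum_j\mathbb E\omega_j^2=5\sum_j\mathbb Ev_j^2=10V$.

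Let $Z$ be one of these sums minus its mean, or let $Z=U$. For $0\le\theta\le1$, Bernstein's inequality gives $\Pr(|Z|>\theta V)\le2e^{-\theta^2V/24}$. By Cauchy–Schwarz,
$$\mathbb E(|Z|-\theta V)_+\le\sqrt{20V}\,e^{-\theta^2V/48}.\tag{8}$$

Let $\Gamma$ be the largest absolute deviation from the mean among the $3d$ sums. Put $\Xi=4(\Gamma-V/8)_+$. By (8),
$$\mathbb E\,\Xi\le Cd\sqrt V\,e^{-cV}.\tag{9}$$

**Step 4: conclusion.** Work on $\{H\ge0\}$, with $b$ and $s$ as in Step 2. We use (7) and the bounds $1\le g(s)\le3$, $9\lambda_b\le\frac12$, $18\lambda_bQ_b\le V$ and $s\le H$. They give
$$\begin{aligned}
g(s)A_b+\tfrac12\mathbf 1_{\{s\le1\}}A_b'-9\lambda_bA_b''
&\ge V+\tfrac14\mathbf 1_{\{s\le1\}}Q_b-4\Gamma\\
&\ge\tfrac14V+\tfrac14\mathbf 1_{\{H\le1\}}(V+Q_b)-\Xi .
\end{aligned}$$

Multiply (6) by $\omega_j\ge0$, apply $\mathbb E'$, and sum over $j$. We have $\lambda_b(V+Q_b)=V/18$. If $H\le1$, then $G(R)\ge e^{-\phi(1)/18}=e^{-1/12}>0.9$. Using (4), we obtain on $\{H\ge0\}$
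$$\sum_j\mathbb E'\big[\omega_j(G(R)-G(R+\Delta_j))\big]\ge\frac{\varepsilon V}{216}G(R)+\frac V{80}\mathbf 1_{\{H\le1\}}-\Xi.$$
Substituting in (3) gives
$$\frac{\varepsilon V}{216}\mathbb E\big[G(R)\mathbf 1_{\{H\ge0\}}\big]+\frac V{80}\Pr(0\le H\le1)\le-2\,\mathbb E[UG(R)]+\mathbb E\,\Xi.$$

Since $0<G\le1$, we have the pointwise bound
$$-2UG(R)\le\frac{\varepsilon V}{216}G(R)+2\Big(|U|-\frac{\varepsilon V}{432}\Big)_+.$$
Also $\mathbb EG(R)=\Pr(H<0)+\mathbb E[G(R)\mathbf 1_{\{H\ge0\}}]$. The terms containing $G$ therefore cancel, leaving
$$\frac V{80}\Pr(0\le H\le1)\le\frac{\varepsilon V}{216}\Pr(H<0)+2\,\mathbb E\Big(|U|-\frac{\varepsilon V}{432}\Big)_++\mathbb E\,\Xi.$$
The lemma follows from (8), (9) and $\varepsilon\le1$. ∎

## 5. Upper bounds for welfare maximization

Fix $J$ with $|J|=N$. For $y\in\mathbb R^S$, let $p_a(y)$ be the probability that $a$ wins when the score vector is $y+W_J$. The offset $y$ collects $z$ and all fixed reports. Changing one report changes $y$ by at most $1$ in the sup norm. Let $e_a$ denote the indicator vector of $a$.

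### Proof of Theorem 1(a)

Let $\|y-y'\|_\infty\le1$ and fix $a$. Apply Lemma 6 to
$$R(b)=\tfrac12\big[(y'+W_J)(b)-(y'+W_J)(a)\big],\qquad b\ne a.$$
The summands lie in $[-\frac12,\frac12]^{m-1}$. We have $V\ge\tau^2N/4$ and $\overline V\le\rho^2N/4$, so every $\varepsilon\le\tau/\rho$ is admissible.

If $H<0$, then $a$ wins at offset $y'$. If $a$ wins at offset $y$, then $H\le1$. Hence
$$p_a(y)\le(1+\varepsilon)\,p_a(y')+\frac{C_1m}{\tau\sqrt N}\,e^{-c_1\varepsilon^2\tau^2N},\tag{10}$$
with absolute constants $C_1,c_1$. Sum (10) over $a$ in any set of outcomes, and use Lemma 5(a). ∎

### Proof of Corollary 2

Put $V=\tau^2N\ge\sigma^2N/2$ and $\ell=k+1$. For a large absolute constant $A$, put
$$\eta=A\Big(\sqrt{\frac{\log m}V}+\frac\ell V\Big),\qquad x=\eta\sqrt V\ge A\sqrt{\log m}\ge 1.$$
Take the constant in the corollary to be $4A$. Then $2\eta\le\varepsilon\le1$, so $\eta\le\frac12\le\tau/\rho$. Thus (10) holds with parameter $\eta$ and additive error $\delta_0=C_1mV^{-1/2}e^{-c_1x^2}$.

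By exchangeability, $a$ is among the maximizers of $W_J$ with probability at least $1/m$. So $p_a(e_a)\ge1/m$.

Every offset $y$ that arises for $M_0$ lies in $[0,\ell]^S$. It can be joined to $e_a$ by $\ell$ steps of sup norm at most $1$. By (1), and since $\ell\eta\le x^2/A$,
$$p_a(y)\ge m^{-1}e^{-x^2/A}-\ell\delta_0.$$
Both $\ell$ and $1/\eta$ are at most $x\sqrt V$. Since $x\ge A\sqrt{\log m}$, for large enough $A$ we have
$$(\ell+1/\eta)\,\delta_0\le2C_1mx\,e^{-c_1x^2}\le m^{-1}e^{-x^2/A}.$$
Therefore $\delta_0\le\eta\,p_a(y)$ for all $y\in[0,\ell]^S$. Now (10) gives
$$p_a(y)\le(1+2\eta)p_a(y')\le e^\varepsilon p_a(y')$$
for all $y,y'\in[0,\ell]^S$ with $\|y-y'\|_\infty\le1$. Summing over $a$ in any set of outcomes finishes the proof. ∎

### Proof of Theorem 3(a)

The argument is a resampling version of the Gaussian integration by parts used for spin-glass overlaps and for perturbed-leader algorithms [15].

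Let $W$ be the score vector without player $i$. It is $W_J$ plus a fixed offset. Let $\mathcal T$ be the event that its two largest coordinates differ by at most $1$. Outside $\mathcal T$, player $i$ cannot affect the winner. By Lemma 5, it suffices to show $\Pr(\mathcal T)\le\delta$.

Put $F(x)=\log\sum_ae^{x(a)}$ and $q_a=e^{W(a)-F(W)}$. Let $\Delta\in[-1,1]^S$ and $0\le s\le1$. The second derivative of $s\mapsto F(W+s\Delta)$ is the variance of $\Delta$ under the probability vector proportional to $q_ae^{s\Delta(a)}$. That vector is at least $e^{-2}q$ coordinatewise, so this variance is at least $e^{-2}\operatorname{Var}_q(\Delta)$. Taylor's theorem gives
$$F(W+\Delta)-F(W)\ge\langle q,\Delta\rangle+\frac1{4e^2}\sum_{a,b}q_aq_b\big(\Delta(a)-\Delta(b)\big)^2.\tag{11}$$

For $j\in J$, take $\Delta_j=t_j'-t_j$, where $t_j'$ is an independent copy of $t_j$. Then $W+\Delta_j$ has the same law as $W$, so the left side of (11) has mean zero. Let $\mathbb E'$ denote expectation over the copies. Then
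$$\sum_j\mathbb E'\Delta_j=\mathbb EW-W,$$
and for $a\ne b$,
$$\sum_j\mathbb E'\big(\Delta_j(a)-\Delta_j(b)\big)^2\ge\sum_j\operatorname{Var}\big(t_j(a)-t_j(b)\big)\ge\sigma^2N.$$
Sum (11) over $j$ and take expectations:
$$\frac{\sigma^2N}{4e^2}\,\mathbb E\big(1-\|q\|_2^2\big)\le\mathbb E\langle q,W-\mathbb EW\rangle\le\mathbb E\max_a\,(W-\mathbb EW)(a)\le\sqrt{\frac{N\log m}2}.$$
The last step is the standard maximal inequality for $m$ subgaussian variables with variance proxy $N/4$.

On $\mathcal T$ we have $\max_aq_a\le e/(1+e)$, so $1-\|q\|_2^2\ge1/(1+e)$. Since $4e^2(1+e)/\sqrt2<80$, the claim follows. ∎

## 6. Lower bounds for welfare maximization

Throughout this section, players outside $J$ report the zero vector unless stated otherwise.

### Proof of Theorem 1(b)

Choose $J,a,\mu$ attaining $\tau$. Put $V=\tau^2N\le N$ and $\widetilde W=W_J-\mathbb EW_J$. For each integer $i$, put $z_i=ie_a-\mathbb EW_J$ and $\pi_i=p_a(z_i)$. Comparing the reports $e_a$ and $0$ in $M_{z_i}$ gives
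$$\pi_{i+1}\le e^\varepsilon\pi_i+\delta^*(\varepsilon).$$

Let $\ell=\lceil AL\rceil$, where $A$ is a large absolute constant. By Hoeffding's inequality,
$$1-\pi_\ell\le\sum_{b\ne a}\Pr\big(\widetilde W(b)-\widetilde W(a)\ge\ell\big)\le me^{-\ell^2/(2N)}\le\tfrac12.$$

If $a$ wins at offset $z_{-\ell}$, then $Z:=\widetilde W(a)-\widetilde W(\mu)\ge\ell$. The variable $Z$ has variance $V$, and it is a sum of independent centered terms bounded by $2$.

Put $\theta=4\varepsilon+N^{-1/2}\le5$. Choose $C_0$ so that $e^x\le1+x+C_0x^2$ for $|x|\le10$. Markov's inequality applied to $e^{\theta Z}$ gives
$$\pi_{-\ell}\le\exp(-\theta\ell+C_0\theta^2V).$$
We have $\theta V\le4L$, $2\varepsilon\le\theta/2$ and $\theta\ell\ge A\sqrt{\log2}$. So for large $A$,
$$e^{2\varepsilon\ell}\pi_{-\ell}\le e^{-\theta\ell/4}\le\tfrac14.$$
By (1), $\frac12\le\frac14+2\ell e^{2\varepsilon\ell}\delta^*(\varepsilon)$. Since $\ell\le CL$, the bound follows. ∎

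The remaining two lower bounds use the concentration of a maximum of binomials.

**Lemma 7.** *Let $B$ be the maximum of $d\ge1$ independent $\operatorname{Bin}(N,\frac12)$ variables. Some interval of length*
$$D=C\big(1+\sqrt{N/\log(2d)}\big)$$
*contains $B$ with probability at least $\frac12$.*

*Proof.* If $d<64$, use the interval $[N/2-2\sqrt N,\,N/2+2\sqrt N]$, Hoeffding's inequality and a union bound.

Let $d\ge64$, and put $T(y)=\Pr(\operatorname{Bin}(N,\frac12)\ge y)$. The function $T$ is log-concave on the integers, because it is the tail sum of a log-concave sequence. Let $y_0$ be the largest integer with $T(y_0)\ge2/d$. Then $\Pr(B<y_0)\le e^{-2}$. If $T(y_0+1)=0$ we are done, so assume otherwise.

Put $y_1=\lfloor N/2\rfloor$. Then $T(y_1)\ge\frac12$, so $y_1\le y_0$. Hoeffding's inequality gives
$$y_0+1-y_1\le\sqrt{N\log d/2}+\tfrac32\le2\sqrt{N\log d}.$$
Between $y_1$ and $y_0+1$, the function $\log T$ falls by at least $\log(d/4)\ge\frac12\log d$. By concavity, it falls by at least $\frac14\sqrt{\log d/N}$ at each later step. So for integers $i\ge0$,
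$$\Pr(B\ge y_0+1+i)\le d\,T(y_0+1+i)\le2\exp\Big(-\frac i4\sqrt{\frac{\log d}N}\Big).$$
This is at most $\frac14$ when $i\ge9\sqrt{N/\log d}$. Finally, $1-e^{-2}-\frac14>\frac12$. ∎

### Proof of Theorem 1(c)

Split $S$ into halves $S'$ and $S''$. The largest truthful totals in the two halves are $sB'$ and $sB''$, where $B',B''$ are independent copies of $B$ with $d=m/2$.

Compare the reports $\mathbf 1_{S'}$ and $\mathbf 1_{S''}$. If the winner is in $S'$ under the second report, then it is also in $S'$ under the first. If $|B'-B''|<1/s$, the winner lies in whichever half is reported. By Lemma 5(b),
$$\varepsilon+\delta\ge\Pr(|B'-B''|<1/s).$$

Cover the interval of Lemma 7 by at most $1+Ds$ disjoint half-open intervals of length $1/s$. By Cauchy–Schwarz, $B'$ and $B''$ lie in the same one with probability at least
$$\frac1{4(1+Ds)}\ge c\min\Big\{1,\frac1s\sqrt{\frac{\log m}N}\Big\}.$$
Since $s\le2\tau$, the claim follows. ∎

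### Proof of Theorem 3(b)

An alternative is a pair $(i,l)$, consisting of a project $i\in[d]$ and a level $l\in\{0,\dots,K\}$. Each player has independent fair bits $\xi_1,\dots,\xi_d$ and values
$$t(i,l)=\frac{K+l}{2K}\,\xi_i.$$
Differences between adjacent levels of one project have variance $1/(16K^2)$. Differences between distinct projects have variance at least $1/8$. So $\sigma=1/(4K)$.

Fix $r$. Let $\theta_l=\theta_1+(l-1)Kr/2$ for $1\le l\le K$, where $\theta_1$ is chosen below. Let $\chi$ be the indicator of the alternatives with odd level. Set
$$z(i,l)=-\frac1{2K}\sum_{u=1}^l\theta_u-\frac r2\,\chi(i,l).$$

Let $B$ be the largest total of the truthful players' bits over the $d$ projects. Ignoring the terms involving $\chi$, the best score at level $l$ is
$$\Phi(l)=\frac B2+\frac1{2K}\sum_{u=1}^l(B-\theta_u).$$
Let $\Phi_{\rm odd}$ and $\Phi_{\rm even}$ be the maxima of $\Phi$ over odd and even levels.

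The second differences of $\Phi$ equal $-r/4$. Since $K$ is even, every odd level has two even neighbours. Hence we always have
$$\Phi_{\rm odd}\le\Phi_{\rm even}+r/8.\tag{12}$$
If $\theta_l\le B\le\theta_{l+1}$ for some $1\le l<K$, then $l$ maximizes $\Phi$, and $\Phi(l)-\Phi(l-1)\le r/4$. One of $l-1$ and $l$ is odd. Hence
$$\Phi_{\rm odd}\ge\Phi_{\rm even}-r/4\qquad\text{whenever }B\in[\theta_1,\theta_K].\tag{13}$$

Consider $r$ players of true type $\chi/4$.

- If they report truthfully, odd levels receive a net bonus of $-r/4$. By (12), an odd level never wins.
- If they all report $\chi$, the net bonus is $r/2$. By (13), an odd level wins whenever $B\in[\theta_1,\theta_K]$.

The interval $[\theta_1,\theta_K]$ has length at least $K^2r/4\ge1$. By Lemma 7, the pigeonhole principle and $m\le d^2$, we can choose $\theta_1$ so that
$$p:=\Pr(B\in[\theta_1,\theta_K])\ge\frac1{2\big(1+4D/(K^2r)\big)}\ge c\min\Big\{1,\frac r{\sigma^2}\sqrt{\frac{\log m}N}\Big\}.$$
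Each coalition member gains at least $p/4$ by lying. When $r=1$, a change of one report raises the probability of an event from $0$ to at least $p$. So $\delta^*(\varepsilon)\ge p$ for every finite $\varepsilon$. ∎

## 7. Arbitrary social-welfare mechanisms

### Proof of Theorem 4(a)

We combine two known techniques: extracting a Bernoulli component from a law, as in Mineka's coupling [16], and the privacy of binomial noise [17, 18].

Put $\beta^2=18m/(\kappa N_*)$. If $\beta>1$, then $\nu<18$ and the claim is trivial for large $C$. So assume $\beta\le1$.

Let $Z\in\mathbb R^m$ be the truthful players' contribution to the welfare vector. One player's change of report translates the welfare vector by some $v\in[-1,1]^m$. Put $K=\lceil1/h\rceil$, $s=v/K$ and $\varepsilon_1=\varepsilon/K$. We will show that for every Borel set $A$,
$$\Pr(Z+s\in A)\le e^{\varepsilon_1}\Pr(Z\in A)+6\beta\,e^{-\varepsilon_1^2/(8\beta^2)}.\tag{14}$$

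Applying (14) to $K$ translates of $A$ and using (1) gives privacy with
$$\delta=6eK\beta\exp\big(-\varepsilon^2/(8K^2\beta^2)\big).$$
This expression is increasing in $K\beta$, and $K^2\beta^2\le72/\nu$. So the stated privacy bound follows. Truthfulness follows from the case $\varepsilon=0$ and Lemma 5(c). It remains to prove (14).

**Extracting binomial noise.** Let $X=t_j(o)$ have law $P$. Since $|s_o|\le h$, there is a measure of mass $\kappa$ dominated by the laws of both $X$ and $X-s_o$. This measure and its translate by $s_o$ are both dominated by $P$, and hence so is their average. We may therefore write
$$X=\zeta+s_o\,\iota\,\xi,$$
where $\iota$ is Bernoulli$(\kappa)$ and $\xi$ is a fair bit independent of $(\zeta,\iota)$.

Do this independently for every truthful player $j$ and option $o$ with $w_{j,o}=1$. Call $\xi$ *active* if $\iota=1$. Put $\ell=\lceil\kappa N_*/2\rceil$, so that $9m/\ell\le\beta^2$. By Chernoff's bound, every option has at least $\ell$ active bits, except with probability at most $me^{-\kappa N_*/8}$.

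On that event, condition on everything except the first $\ell$ active bits of each option. Then $Z$ is a fixed function of a vector $B$ of $m$ independent $\operatorname{Bin}(\ell,\frac12)$ variables. Moreover, $Z+s$ is the same function of $B+\mathbf 1$.

**Comparing $B+\mathbf 1$ with $B$.** For every set $A'$,
$$\Pr(B+\mathbf 1\in A')-e^{\varepsilon_1}\Pr(B\in A')\le\mathbb E\big(1-e^{\varepsilon_1-\Lambda}\big)_+\le\mathbb E\min\{1,(\Lambda-\varepsilon_1)_+\},$$
where
$$\Lambda=\sum_o\log\frac{B_o+1}{\ell-B_o}\in(-\infty,\infty].$$

Define $\psi(b)=\log\frac b{\ell-b}$ for $|b-\ell/2|\le\ell/4$, and $\psi(b)=0$ otherwise. Put $\Psi=\sum_o\psi(B_o)$. Except with probability at most $2me^{-\ell/8}$, every $B_o$ is within $\ell/4$ of $\ell/2$. In that case
$$\Lambda\le\Psi+4m/\ell\le\Psi+\beta^2.$$

The variable $\psi(B_o)$ is symmetric, and $|\psi(b)|\le6|b-\ell/2|/\ell$. Hence
$$\mathbb Ee^{\theta\psi(B_o)}=\mathbb E\cosh(\theta\psi(B_o))\le\mathbb E\cosh\big(6\theta(B_o-\ell/2)/\ell\big)\le e^{9\theta^2/(2\ell)}.$$
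It follows that $\mathbb E\Psi^2\le\beta^2$ and $\Pr(\Psi>x)\le e^{-x_+^2/(2\beta^2)}$. Now use Cauchy–Schwarz and the inequality $(\varepsilon_1-\beta^2)_+^2\ge\varepsilon_1^2/2-\beta^4$:
$$\mathbb E(\Psi+\beta^2-\varepsilon_1)_+\le2\beta\exp\Big(-\frac{(\varepsilon_1-\beta^2)_+^2}{4\beta^2}\Big)\le3\beta\,e^{-\varepsilon_1^2/(8\beta^2)}.$$

Since $me^{-m/\beta^2}\le\beta^2$, the two exceptional probabilities sum to at most
$$3me^{-\kappa N_*/16}=3me^{-9m/(8\beta^2)}\le3\beta^2e^{-1/(8\beta^2)}\le3\beta\,e^{-\varepsilon_1^2/(8\beta^2)}.$$
Adding the last two bounds proves (14). ∎

### Proof of Theorem 4(b)

Consider the mechanisms that announce whether $\sum_o\mathsf{sw}_o$ exceeds a fixed threshold. Let $k$ players report $0$. Let $Z$ be the centered sum of the $Nm$ truthful values. Put
$$u=N/m\ge1,\qquad\ell=\lceil\sqrt u+2\varepsilon u\rceil,\qquad\pi_i=\Pr(Z+im>0).$$

For each $-\ell\le i<\ell$, there is a threshold at which the reports $\mathbf 1$ and $0$ give acceptance probabilities $\pi_{i+1}$ and $\pi_i$. Suppose all $2\ell$ of these mechanisms are $(k,\varepsilon,\delta)$-private.

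By Hoeffding's inequality, both $\pi_{-\ell}$ and $1-\pi_\ell$ are at most $e^{-2\ell^2/u}$. Also $\ell^2/u\ge\max\{1,2\varepsilon\ell\}$. So (1) gives
$$1-e^{-2}\le\pi_\ell\le e^{2\varepsilon\ell}(\pi_{-\ell}+2\ell\delta)\le e^{-1}+2\ell e^{2\varepsilon\ell}\delta.$$
With $x=\varepsilon\sqrt u$, we have $\ell\le2\sqrt u\,(1+x)$. Therefore
$$\delta\ge\frac{c\,e^{-4x(1+x)}}{\sqrt u\,(1+x)}\ge c\,u^{-1/2}e^{-Cx^2}.$$
So the least private of these finitely many mechanisms satisfies the claimed lower bound. ∎

## References

1. S. Leung and E. Lui. Bayesian mechanism design with efficiency, privacy, and approximate truthfulness. WINE 2012; arXiv:1411.6148.
2. R. Bhaskar, A. Bhowmick, V. Goyal, S. Laxman and A. Thakurta. Noiseless database privacy. ASIACRYPT 2011.
3. R. Bassily, A. Groce, J. Katz and A. Smith. Coupled-worlds privacy: exploiting adversarial uncertainty in statistical data privacy. FOCS 2013.
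4. K. Grining and M. Klonowski. Towards extending noiseless privacy: dependent data and more practical approach. arXiv:1605.07956.
5. D. Desfontaines, E. Krahmer, E. Mohammadi and D. Basin. Differential privacy with partial knowledge. arXiv:1905.00650.
6. A. Liu, Y. Lu, L. Xia and V. Zikas. How private are commonly-used voting rules? UAI 2020; arXiv:1805.05750.
7. F. Nazarov. On the maximal perimeter of a convex set in $\mathbb R^n$ with respect to a Gaussian measure. *Geometric Aspects of Functional Analysis*, 2003.
8. D. Kane. The average sensitivity of an intersection of half spaces. STOC 2014.
9. R. O'Donnell, R. Servedio and L.-Y. Tan. Fooling polytopes. STOC 2019; arXiv:1808.04035.
10. *Optimal central limit theorem for bounded random variables in high dimensions.* arXiv:2609.07067, 2026.
11. *Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions.* arXiv:2611.21474, 2026.
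12. A. Belloni, E. X. Fang and S. Shen. Anti-concentration inequalities for the difference of maxima of Gaussian random vectors. arXiv:2408.13348.
13. F. McSherry and K. Talwar. Mechanism design via differential privacy. FOCS 2007.
14. C. Stein. *Approximate Computation of Expectations.* IMS, 1986.
15. J. Abernethy, C. Lee, A. Sinha and A. Tewari. Online linear optimization via smoothing. COLT 2014.
16. J. Mineka. A criterion for tail events for sums of independent random variables. *Z. Wahrscheinlichkeitstheorie verw. Gebiete* 25, 1973.
17. C. Dwork, K. Kenthapadi, F. McSherry, I. Mironov and M. Naor. Our data, ourselves: privacy via distributed noise generation. EUROCRYPT 2006.
18. N. Agarwal, A. T. Suresh, F. Yu, S. Kumar and H. B. McMahan. cpSGD: communication-efficient and differentially-private distributed SGD. NeurIPS 2018.
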